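\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ppsi}{\mathbb{P}_{\psi}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\xs}{\xi^{\star}}
\newcommand{\VIS}{\mathbf{V}_{\tau}^{\mathrm{IS}}}
\newcommand{\VNCE}{\mathbf{V}_{\tau}^{\mathrm{NCE}}}
\newcommand{\lIS}{\ell^{\mathrm{IS}}}
\newcommand{\lNCE}{\ell^{\mathrm{NCE}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\cvd}{\stackrel{\mathcal{D}}{\rightarrow}}

\title{Noise contrastive estimation versus MC-MLE: a short proof of the
variance comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

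\begin{document}
\maketitle

\begin{abstract}
Monte Carlo maximum likelihood (MC-MLE) and noise contrastive estimation (NCE)
fit a model with an unknown normalising constant by comparing the data with
simulated points. \citet{rdc} showed that NCE has the smaller asymptotic
variance matrix when the simulated points are IID and their number is
proportional to the sample size. We prove this theorem in a few lines, under
the same assumptions. A single orthogonality relation turns the difference of
the two matrices into the expectation of an outer product. Neither matrix is
put in closed form, no block matrix is inverted, and no matrix inequality is
invoked. A three-point example illustrates the resulting formula. It also shows
that the ordering can be reversed when the simulated points form a Markov chain,
contrary to a conjecture of the same authors.
\end{abstract}

\section{Introduction}

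Let $Y_1,\ldots,Y_n$ be IID observations from one of the densities
\[
f_\theta(x)=\frac{h_\theta(x)}{\Z(\theta)},\qquad
\Z(\theta)=\int h_\theta\,\mathrm{d}\mu,\qquad\theta\in\Theta,
\]
and suppose that we can evaluate $h_\theta$ but not $\Z(\theta)$. One remedy is
to simulate points $X_1,\ldots,X_m$ from a reference law $\Ppsi$, with density
$f_\psi=h_\psi/\Z(\psi)$, and to estimate an extended parameter
$\xi=(\theta,\nu)$ whose last coordinate accounts for the missing constant.
Write $w_\xi=e^{\nu}h_\theta/h_\psi$.

The MC-MLE of \citet{geyer} approximates $\Z(\theta)$ by importance sampling.
In the extended form that comes from the Poisson transform of \citet{bc}, it
maximises
\[
\lIS(\xi)=\frac1n\sum_{i=1}^n\log w_\xi(Y_i)-\frac1m\sum_{j=1}^m w_\xi(X_j).
\]
The NCE estimator of \citet{gh} instead fits a logistic classifier to the two
samples. It maximises
\[
\lNCE(\xi)=\frac1n\sum_{i=1}^n\log\frac{n\,w_\xi(Y_i)}{m+n\,w_\xi(Y_i)}
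+\frac1n\sum_{j=1}^m\log\frac{m}{m+n\,w_\xi(X_j)}.
\]

The central comparison result of \citet[Theorem~5]{rdc} says that, if the $X_j$
are IID and $m/n\to\tau\in(0,\infty)$, the asymptotic variance of NCE is at most
that of MC-MLE in the Loewner order. Its proof has three stages. A block
inversion identifies a rank-one term common to the two variances (their
Lemma~10). Both variances are then put in closed form. These forms are finally
compared through a Jensen inequality for the matrix map
$(A,B)\mapsto B^TA^{\dagger}B$, which is derived from generalised Schur
complements (their Lemma~11).

Several related optimality results are known. Independently, \citet[Theorem~3]{umk}
showed that NCE is optimal in a class of estimators that contains MC-MLE, with
the same closed form for the minimal variance. Earlier, \citet{qin} had
established the optimality of the logistic score among a class of unbiased
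estimating functions for two-sample density ratio models. When only $\nu$ is
unknown, the optimal weighting goes back to \citet{bennett} and \citet{mw}.

The objective of this paper is to replace all three stages by one observation:
the two estimators are represented by functions whose difference is orthogonal
to $\nabla_\xi\log w_\xi$. Proving optimality by orthogonality is the classical
Gauss--Markov device \citep{aitken,godambe,hausman}. It has been applied to
divergence estimation in density ratio models by \citet{kss}, and to
scoring-rule estimators by \citet{ny}. The role of the intercept $\nu$ is
familiar from case-control studies \citep{pp}. We therefore claim neither the
inequality nor the device. Our contribution is the short argument in which one
relation disposes of the rank-one term and of the matrix inequality together.
The step-by-step comparison we make is with the proof of \citet{rdc}; from
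\citet{qin} and \citet{umk} we quote only the statements.

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:asymptotics}
recalls the limit laws and states the comparison, as an identity.
Section~\ref{sec:example} works out an example, and
Section~\ref{sec:conclusion} concludes. The proofs are in the appendix, starting
with that of the main theorem, which depends on no other result.

\section{Set-up and notations}\label{sec:setup}

The set $\Theta\subset\R^d$ is open. Each law $\mathbb{P}_\theta$ of the model
is dominated by $\Ppsi$, which need not belong to the model. The $Y_i$ have law
$\mathbb{P}_{\ts}$. Except at the end of Section~\ref{sec:example}, the $X_j$
are IID with law $\Ppsi$ and independent of the $Y_i$. Limits are taken as
$n\to\infty$ with $m/n\to\tau\in(0,\infty)$. The true extended parameter is
$\xs=(\ts,\nu^\star)$, where $e^{\nu^\star}=\Z(\psi)/\Z(\ts)$.

We work with three functions of $x$:
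\[
u=\begin{pmatrix}\nabla_\theta\log h_{\ts}\\ 1\end{pmatrix},\qquad
w=w_{\xs}=\frac{f_{\ts}}{f_\psi},\qquad
r=\frac{\tau}{\tau+w}\in(0,1].
\]
A product containing the factor $w$ is set to zero where $w$ vanishes. The
symbols $\E$ and $\Var$ denote mean and variance under $\mathbb{P}_{\ts}$, and
$\E_\psi$ and $\Var_\psi$ their counterparts under $\Ppsi$. Thus
$\E_\psi[w\varphi]=\E[\varphi]$. For a vector-valued function $\varphi$, let
\[
\C(\varphi)=\Var(\varphi)+\tau^{-1}\Var_\psi(w\varphi).
\]
The matrices to be compared are
\begin{align*}
\VIS&=\J^{-1}\C(u)\,\J^{-1}, & \J&=\E[uu^T],\\
\VNCE&=\J_\tau^{-1}\C(ru)\,\J_\tau^{-1}, & \J_\tau&=\E[r\,uu^T].
\end{align*}
They are the matrices $\VIS(\xs)$ and $\VNCE(\xs)$ of \citet{rdc} for IID
simulations. In the notation of that paper,
$\C(u)=\boldsymbol{\Sigma}+\tau^{-1}\boldsymbol{\Gamma}$ and
$\C(ru)=\boldsymbol{\Sigma}_\tau+\tau^{-1}\boldsymbol{\Gamma}_\tau$.

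We keep the assumptions of that paper, together with their labels.
\begin{description}
\item[(H4)] For $\Ppsi$-almost every $x$, the map $\theta\mapsto h_\theta(x)$ is
$C^2$ on a ball $B=B(\ts,\varepsilon)$. The Fisher information
$\mathbf{I}=\Var(\nabla_\theta\log h_{\ts})$ is invertible. Finally,
$\int c_\varepsilon\sup_{\theta\in B}h_\theta\,\mathrm{d}\mu<\infty$, where
\[
c_\varepsilon=1+\sup_{\theta\in B}\|\nabla_\theta\log h_\theta\|^2
+\sup_{\theta\in B}\|\nabla^2_\theta\log h_\theta\|.
\]
\item[(I3)] $\E_\psi[w^2\|u\|^2]<\infty$.
\end{description}

\section{Asymptotic variances}\label{sec:asymptotics}

\subsection{Asymptotic normality}

The statistical meaning of the two matrices requires one more assumption.
\begin{description}
\item[(G2)] The estimators $\hat\xi^{\mathrm{IS}}$ and $\hat\xi^{\mathrm{NCE}}$
tend to $\xs$ in probability, and the gradients
$\nabla\lIS(\hat\xi^{\mathrm{IS}})$ and $\nabla\lNCE(\hat\xi^{\mathrm{NCE}})$
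are $\oP(n^{-1/2})$.
\end{description}

\begin{prop}\label{prop:clt}
Under (H4) and (G2),
$\sqrt n(\hat\xi^{\mathrm{NCE}}-\xs)\cvd\mathcal{N}(0,\VNCE)$. If (I3) also
holds, then $\sqrt n(\hat\xi^{\mathrm{IS}}-\xs)\cvd\mathcal{N}(0,\VIS)$.
\end{prop}

This is the IID case of Theorem~4 of \citet{rdc}. It plays no part in the proof
of the comparison. We prove it only to make the paper self-contained.

\subsection{Comparison of the two variances}

\begin{thm}\label{thm:main}
Assume (H4) and (I3), and let $a=\J^{-1}u$ and $b=r\,\J_\tau^{-1}u$. Then
\begin{equation}\label{eq:main}
\VIS-\VNCE=\E\left[\frac{(a-b)(a-b)^T}{r}\right].
\end{equation}
In particular, $\VIS\succcurlyeq\VNCE$.
\end{thm}

The last assertion is Theorem~5 of \citet{rdc}, for the whole extended
parameter, every $\tau$ and every reference law. The reason for it is that
$a-b$ is orthogonal to $u$. Being orthogonal to the constant coordinate of $u$,
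it cancels the centring terms of the two variances. Being orthogonal to $b/r$,
it cancels the cross term when the square is expanded.

\begin{rem}
Identity \eqref{eq:main} also settles the equality case: $\VIS=\VNCE$ if and only
if $\J_\tau\J^{-1}u=ru$ almost surely under $\mathbb{P}_{\ts}$. This holds when
$\Ppsi=\mathbb{P}_{\ts}$. Since $u\neq0$, it forces $r$ to be an eigenvalue of a
fixed matrix, so it fails unless $w$ almost surely takes at most $d+1$ values.
\end{rem}

\begin{rem}
The proof uses only two properties of $a$: $\E[au^T]=\mathrm{Id}$ and
$\E[\|a\|^2/r]<\infty$. It therefore gives $\C(a)\succcurlyeq\VNCE$ for every
such function, which is an optimality statement of the type found in
\citet{qin} and \citet{umk}.
\end{rem}

\section{Numerical example}\label{sec:example}

Take $h_\theta(x)=e^{\theta x}$ on $\{-1,0,1\}$, with $\ts=0$, $\tau=1$ and
$f_\psi=(1/6,1/3,1/2)$. Here functions are listed by their values at $-1,0,1$.
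Assumptions (H4) and (I3) hold, $u=(x,1)^T$, $w=(2,1,2/3)$,
$r=(1/3,1/2,3/5)$, and
\[
\J=\begin{pmatrix}2/3&0\\0&1\end{pmatrix},\qquad
\J_\tau=\frac1{90}\begin{pmatrix}28&8\\8&43\end{pmatrix}.
\]
The coordinates of $a$ and $b$ that correspond to $\theta$ are
\[
a_1=\tfrac1{38}(-57,\,0,\,57),\qquad b_1=\tfrac1{38}(-51,\,-12,\,63).
\]
Both have mean zero under $\mathbb{P}_{\ts}$. The asymptotic variance for
$\theta$ is thus $\E[a_1^2/r]=7/2$ for MC-MLE and $\E[b_1^2/r]=129/38$ for NCE.
The difference is $2/19=\E[(a_1-b_1)^2/r]$, in agreement with \eqref{eq:main}.

\citet{rdc} conjectured that the comparison extends to points simulated by MCMC.
For a reversible, geometrically ergodic Harris chain with invariant law $\Ppsi$,
their Theorem~4 gives the same asymptotic variances as above, with one change:
in the definition of $\C$, each $\Var_\psi(\phi)$ becomes
\begin{equation}\label{eq:longrun}
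\Var_\psi(\phi)+2\sum_{i\ge1}\mathrm{Cov}\big(\phi(X_0),\phi(X_i)\big),
\end{equation}
computed at stationarity. The present example disproves the conjecture. Let
$\Pi$ be the kernel that draws afresh from $\Ppsi$. Let $K$ be the kernel that
draws from $\Ppsi$ conditioned on the block, $\{0\}$ or $\{-1,1\}$, containing
the current state.

\begin{prop}\label{prop:mcmc}
For $0\le\rho<1$, the chain with kernel $P=\rho K+(1-\rho)\Pi$ is reversible,
Harris ergodic and geometrically ergodic. With this chain, the asymptotic
variances for $\theta$ are
\[
\frac72\quad\text{for MC-MLE},\qquad
\frac{129}{38}+\frac{36}{361}\,\frac{\rho}{1-\rho}\quad\text{for NCE}.
\]
Hence NCE has the larger variance when $\rho>19/37$, by a factor that is
unbounded as $\rho\to1$.
\end{prop}

The chain lingers at $0$. This does not affect MC-MLE, because $a_1(0)=0$, but
it does affect NCE, because $b_1(0)\ne0$.

\section{Conclusion}\label{sec:conclusion}

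Three points emerge: (a) the superiority of NCE for IID simulations follows from
the single relation $\E[(a-b)u^T]=0$; (b) the same relation gives the exact loss
incurred by MC-MLE; (c) the IID assumption cannot be replaced by reversibility
and geometric ergodicity. It would be useful to know for which of the samplers
used in practice the ordering survives.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We first check that all terms are defined. By (H4), $\E\|u\|^2<\infty$. If
$z^Tu=0$ almost surely, taking the variance gives
$z_{1:d}^T\mathbf{I}z_{1:d}=0$, so $z_{1:d}=0$ and then $z_{d+1}=0$. As
$0<r\le1$, both $\J$ and $\J_\tau$ are therefore positive definite. By (I3),
$\E[\|u\|^2/r]=\E\|u\|^2+\tau^{-1}\E_\psi[w^2\|u\|^2]$ is finite, which covers
every expectation below.

By definition, $\VIS=\C(a)$ and $\VNCE=\C(b)$. Since
$\E_\psi[w\,\cdot\,]=\E[\,\cdot\,]$ and $1+w/\tau=1/r$,
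\[
\C(\varphi)=\E[\varphi\varphi^T/r]-(1+\tau^{-1})\,\E[\varphi]\,\E[\varphi]^T.
\]
Now $\E[au^T]=\mathrm{Id}=\E[bu^T]$, so $\E[(a-b)u^T]=0$. Both the constant $1$
and $b/r=\J_\tau^{-1}u$ are linear functions of $u$. Hence $\E[a]=\E[b]$ and
$\E[(a-b)b^T/r]=0$. Using these two facts in turn,
\[
\C(a)-\C(b)=\E\left[\frac{aa^T-bb^T}{r}\right]
=\E\left[\frac{(a-b)(a-b)^T}{r}\right]\succcurlyeq0.\tag*{$\square$}
\]

\subsection{Proof of Proposition \ref{prop:clt}}

This is the usual linearisation of an estimating equation, carried out for both
estimators at once. Because (H4) bounds $\nabla_\theta\log h_\theta(x)$ on $B$,
for almost every $x$ the value $h_\theta(x)$ is either positive throughout $B$
or zero throughout $B$. Points of the second kind contribute nothing below.

For $s\ge0$, put $u_\xi=\nabla_\xi\log w_\xi$, $r_{\xi,s}=1/(1+sw_\xi)$ and
\[
G_n(\xi,s)=\frac1n\sum_{i=1}^n(r_{\xi,s}u_\xi)(Y_i)
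-\frac1m\sum_{j=1}^m(w_\xi r_{\xi,s}u_\xi)(X_j).
\]
Then $\nabla\lIS=G_n(\cdot,0)$ and $\nabla\lNCE=G_n(\cdot,n/m)$. Take
$s_n=s_\infty=0$ for MC-MLE, and $s_n=n/m$, $s_\infty=1/\tau$ for NCE. Let
$\hat\xi$ be the corresponding estimator, $r_s=r_{\xs,s}$ and
$\mathbf{H}=\E[r_{s_\infty}uu^T]$. The matrix $\mathbf{H}$ is $\J$ or $\J_\tau$.
It is invertible under (H4) alone, as shown in Section~\ref{app:main}.

\paragraph{The Jacobian.} We have
$\nabla_\xi G_n=n^{-1}\sum_iA_{\xi,s}(Y_i)-m^{-1}\sum_jD_{\xi,s}(X_j)$, where
\[
A_{\xi,s}=r_{\xi,s}\nabla u_\xi-r_{\xi,s}(1-r_{\xi,s})u_\xi u_\xi^T,\qquad
D_{\xi,s}=w_\xi\big(r_{\xi,s}\nabla u_\xi+r_{\xi,s}^2u_\xi u_\xi^T\big).
\]
At $(\xs,s_\infty)$, a change of measure gives $\E[A]-\E_\psi[D]=-\mathbf{H}$.
Both $A$ and $D$ are continuous in $(\xi,s)$. For $\|\xi-\xs\|<\varepsilon$ and
$s\ge0$, their operator norms are bounded respectively by $c_\varepsilon$ and
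$e^{\nu^\star+\varepsilon}c_\varepsilon\sup_Bh_\theta/h_\psi$. By (H4), these
bounds are integrable under $\mathbb{P}_{\ts}$ and $\Ppsi$ respectively.

By dominated convergence, the expected oscillations of $A$ and $D$ over the
$\delta$-neighbourhood of $(\xs,s_\infty)$ tend to zero with $\delta$. Apply the
law of large numbers to these oscillations and to the values at
$(\xs,s_\infty)$. Since $\hat\xi\to\xs$ in probability, it follows that
$\nabla_\xi G_n(\xi,s_n)=-\mathbf{H}+\oP(1)$ uniformly on the segment
$[\xs,\hat\xi]$. Integrating along this segment and using (G2),
\begin{equation}\label{eq:linear}
\{\mathbf{H}+\oP(1)\}\sqrt n(\hat\xi-\xs)=\sqrt n\,G_n(\xs,s_n)+\oP(1).
\end{equation}

\paragraph{The gradient.} The vector $G_n(\xs,s)$ is centred for every $s$. For
NCE, $wr\le\tau$ gives
$|r_{s_n}-r|=|s_n-s_\infty|\,w\,r\,r_{s_n}\le\tau|s_n-s_\infty|\,r_{s_n}$. By
independence, the mean squared norm of
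$\sqrt n\{G_n(\xs,s_n)-G_n(\xs,s_\infty)\}$ is then at most
\[
\E\big[(r_{s_n}-r)^2(1+s_nw)\|u\|^2\big]
\le\tau^2(s_n-s_\infty)^2\,\E\|u\|^2\to0.
\]
So in both cases $s_n$ may be replaced by $s_\infty$ in \eqref{eq:linear}. The
moment $\E_\psi[w^2r_{s_\infty}^2\|u\|^2]$ is at most $\tau\E\|u\|^2$ for NCE,
and is finite by (I3) for MC-MLE. The central limit theorem, applied to the two
independent samples, yields
$\sqrt n\,G_n(\xs,s_\infty)\cvd\mathcal{N}(0,\C(r_{s_\infty}u))$. Both claims
follow from \eqref{eq:linear} and Slutsky's lemma.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:mcmc}}

On $L^2(\Ppsi)$, the kernels $K$ and $\Pi$ are conditional expectations, hence
orthogonal projections, and $K\Pi=\Pi K=\Pi$. So $P$ is reversible and
$P^i=\rho^iK+(1-\rho^i)\Pi$ for $i\ge1$. All transition probabilities are
positive and the state space is finite, which gives the ergodicity claims.

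Let $\E_\psi[\phi]=0$. As $\Ppsi(\{0\})=1/3$, we have $K\phi(0)=\phi(0)$ and
$K\phi(\pm1)=-\phi(0)/2$. Therefore
\[
\mathrm{Cov}\big(\phi(X_0),\phi(X_i)\big)=\rho^i\,\E_\psi[(K\phi)^2]
=\rho^i\phi(0)^2/2,
\]
and \eqref{eq:longrun} exceeds its IID value by $\phi(0)^2\rho/(1-\rho)$. Apply
this to the centred functions $\phi=wa_1$ and $\phi=wb_1$, whose values at $0$
are $0$ and $-6/19$. Since $\tau=1$, adding the results to $7/2$ and $129/38$
gives the stated variances. The second exceeds the first exactly when
$\rho/(1-\rho)>19/18$, that is, when $\rho>19/37$.\hfill$\square$

\end{document}
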